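\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\D}{\widehat{\mathcal{D}}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Denominators of Hodge integrals by lowering the genus]{A short proof of Holmes's theorem on denominators of Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H10, 14C17; Secondary 11B68, 11B83}
\keywords{Hodge integrals, Minkowski numbers, level structures, central factorial numbers}

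\begin{abstract}
Holmes recently identified the Minkowski number $T_{2g}$ as the smallest positive integer that clears the denominator of every Hodge integral of genus $g$.
We give a short proof.
A differential equation for the powers of the sine reduces the lower bound at an odd prime $p$ to the case where $p-1$ divides $2g$, and there it follows from the pigeonhole principle.
This replaces the $p$-adic estimates over partitions that form the longest part of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

For $2g-2+n>0$, write $\M_{g,n}$ for the stack of complex $n$-pointed stable curves of genus $g$.
Let $\psi_i$ be the first Chern class of the cotangent line at the $i$th marking, and let $\lambda_j$ be the $j$th Chern class of the Hodge bundle.
The \emph{Hodge integrals} of genus $g$ are the numbers
\[
\int_{\M_{g,n}}\psi_1^{a_1}\cdots\psi_n^{a_n}\lambda_1^{l_1}\cdots\lambda_g^{l_g}\in\QQ,
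\]
for all admissible $n$ and all exponents $a_i,l_j\ge 0$.
We denote the least common multiple of their denominators by $\D_g$.

Denominators of integrals of $\psi$ classes alone were considered by Itzykson--Zuber \cite{IZ} and Liu--Xu \cite{LX}, in connection with automorphism groups of curves.
Holmes \cite{Holmes} found that admitting $\lambda$ classes leads to the numbers with which Minkowski \cite{Minkowski} bounded the orders of finite groups of rational matrices.
Below, $\nu_p$ is the $p$-adic valuation.

\begin{definition}
For $m\ge 0$, the \emph{Minkowski number} $T_m\in\ZZ_{>0}$ is determined by
\[
\nu_p(T_m)=\sum_{i\ge 0}\left\lfloor\frac{m}{(p-1)p^i}\right\rfloor\qquad\text{for all primes }p.
\]
\end{definition}

By Legendre's formula $\nu_p(N!)=\sum_{i\ge1}\lfloor N/p^i\rfloor$, for $m=2g$ this reads
\begin{align}
\nu_2(T_{2g})&=3g+\nu_2(g!),\label{eq:T2}\\
\nu_p(T_{2g})&=q+\nu_p(q!),\qquad p\text{ odd},\quad q=\left\lfloor\frac{2g}{p-1}\right\rfloor.\label{eq:Tp}
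\end{align}
Our purpose is to give a simpler proof of the main theorem of \cite{Holmes}.

\begin{theorem}[Holmes]\label{thm:main}
For every $g\ge 0$, we have $\D_g=T_{2g}$.
\end{theorem}

Since $\M_{0,n}$ is a projective variety \cite{Knudsen}, we have $\D_0=1=T_0$.
From now on, $g\ge 1$.

\subsection{Proof strategy}

Two published theorems supply the geometry, and both are also used in \cite{Holmes}.
They are the projectivity of compactified level covers (Theorem~\ref{thm:level}) and a formula of Faber--Pandharipande (Theorem~\ref{thm:FP}).
No result of \cite{Holmes} is assumed, and all that we use about Minkowski numbers is \eqref{eq:T2} and \eqref{eq:Tp}.

\begin{enumerate}
\item[(i)] Section~\ref{sec:upper} shows $\D_g\mid T_{2g}$ (Corollary~\ref{cor:upper}).
For each prime $p$, we pull back to one level cover whose degree has the same $p$-part as $T_{2g}$.

\item[(ii)] Section~\ref{sec:lower} shows $T_{2g}\mid\D_g$ (Corollary~\ref{cor:lower}).
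The Faber--Pandharipande formula gives a polynomial $F_g$ whose denominators are cleared by $\D_g$.
The key observation is that an integer which clears the denominators of $F_g$ also clears those of $F_h$ for every $h\le g$ (Lemma~\ref{lem:descent}).
We may therefore choose the genus to suit the prime.
In genus $h=q(p-1)/2$, the required denominator comes from a single, evidently dominant term (Lemma~\ref{lem:dominant}).
\end{enumerate}

\subsection{Relation to earlier work}

Step (i) is the argument of \cite[\S2]{Holmes}, and we claim nothing new for it.
Holmes quotes a formula for the greatest common divisor of the degrees of the covers \cite{Silverberg}.
We instead write out the few lines that are needed, using Minkowski's choice of auxiliary prime \cite{Minkowski}.

The simplification lies in step (ii).
Expanding the Faber--Pandharipande series binomially and looking for a $p$-adically dominant term is also the approach of \cite[\S3]{Holmes}; for the analogous denominator problem for $(t/(e^t-1))^x$, see \cite{Lundell, Adelberg}.
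Holmes stays in genus $g$, and so has to carry along the remainder of $g$ modulo $(p-1)/2$.
This leads to a sum over partitions in which large parts, small parts and the factorials of their multiplicities are estimated separately.
Lowering the genus removes the remainder, and these estimates with it.
It also lets us treat $p=3$ like any other odd prime.
The recurrence \eqref{eq:rec} that lowers the genus is classical: up to normalisation, it is the recurrence of the central factorial numbers \cite[Chapter~6]{Riordan}.
Our contribution is its application to these denominators.

\subsection{Statement on the use of generative AI}

This note was written by an AI model.

\section{An upper bound from level covers}\label{sec:upper}

The goal of this section is the divisibility $\D_g\mid T_{2g}$.

For an odd prime $\ell$, let $\mathcal{M}_{g,n}(\ell)$ be the stack of smooth $n$-pointed genus $g$ curves $C$ with a symplectic basis of $H^1(C,\FF_\ell)$.
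It is a connected \'etale cover of $\mathcal{M}_{g,n}$ of degree
\begin{equation}\label{eq:degree}
d_\ell:=|\Sp_{2g}(\FF_\ell)|=\ell^{g^2}\prod_{i=1}^g(\ell^{2i}-1).
\end{equation}
For the following classical theorem, see \cite[\S3]{Deligne} and, with marked points, \cite[Proposition~3.2]{Boggi}.

\begin{theorem}\label{thm:level}
The normalisation $Y$ of the stack $\M_{g,n}$ in $\mathcal{M}_{g,n}(\ell)$ is a projective variety.
\end{theorem}

\begin{proposition}\label{prop:cover}
For every odd prime $\ell$, we have $\D_g\mid d_\ell$.
\end{proposition}

\begin{proof}
The morphism $f\colon Y\to\M_{g,n}$ is finite of degree $d_\ell$.
If $I$ is a monomial in the $\psi$ and $\lambda$ classes, the projection formula \cite{Vistoli} gives
\[
d_\ell\int_{\M_{g,n}}I=\int_Y f^*I.
\]
The right-hand side is the degree of a product of Chern classes of vector bundles on a projective variety, so it is an integer.
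\end{proof}

\begin{corollary}\label{cor:upper}
The number $\D_g$ divides $T_{2g}$.
\end{corollary}

\begin{proof}
Given a prime $p$, it is enough to find an odd prime $\ell$ with $\nu_p(d_\ell)=\nu_p(T_{2g})$.
We use the elementary identity
\[
\nu_p(a^j-1)=\nu_p(a-1)+\nu_p(j)\qquad(j\ge1),
\]
which holds for $a\equiv1\pmod p$ if $p$ is odd, and for $a\equiv 1\pmod 4$ if $p=2$.

For $p=2$, take $\ell=3$.
Then $\nu_2(9^i-1)=3+\nu_2(i)$, so $\nu_2(d_3)=3g+\nu_2(g!)$, in agreement with \eqref{eq:T2}.

For odd $p$, Dirichlet's theorem provides an odd prime $\ell$ that generates $(\ZZ/p^2\ZZ)^\times$.
Then $\ell$ has order $p-1$ modulo $p$, and $\nu_p(\ell^{p-1}-1)=1$.
The factors of \eqref{eq:degree} divisible by $p$ are therefore the numbers $\ell^{j(p-1)}-1$ with $1\le j\le q=\lfloor 2g/(p-1)\rfloor$, and their valuations are $1+\nu_p(j)$.
Hence $\nu_p(d_\ell)=q+\nu_p(q!)$, in agreement with \eqref{eq:Tp}.
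\end{proof}

\section{A lower bound from one-pointed Hodge integrals}\label{sec:lower}

We turn to the divisibility $T_{2g}\mid\D_g$.
Section~\ref{sec:lemmas} contains two elementary lemmas, Section~\ref{sec:FP} brings in the Hodge integrals, and Section~\ref{sec:conclusion} completes the proof.

\subsection{Two lemmas on powers of the sine}\label{sec:lemmas}

Put
\[
S(t):=\frac{\sin(t/2)}{t/2}=1+\sum_{k\ge1}\frac{(-1)^k\,t^{2k}}{c_k},\qquad c_k:=4^k(2k+1)!,
\]
and define $F_h(x)\in\QQ[x]$ by $S(t)^x=\sum_{h\ge0}F_h(x)\,t^{2h}$.
The binomial series $S^x=\sum_{m}\binom{x}{m}(S-1)^m$ shows that, for $h\ge 1$,
\begin{equation}\label{eq:binomial}
F_h(x)=(-1)^h\sum_{m=1}^h b_{h,m}\binom{x}{m},
\qquad
b_{h,m}:=\sum_{\substack{k_1+\dots+k_m=h\\ k_1,\dots,k_m\ge1}}\frac{1}{c_{k_1}\cdots c_{k_m}},
\end{equation}
where the last sum is over ordered tuples.

\begin{lemma}\label{lem:descent}
Let $D\in\ZZ$ and $h\ge1$. If $DF_h\in\ZZ[x]$, then $DF_{h-1}\in\ZZ[x]$.
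\end{lemma}

\begin{proof}
The function $u=2\sin(t/2)=tS(t)$ satisfies $(u')^2=1-u^2/4$ and $u''=-u/4$.
Hence, for every integer $x\ge2$,
\[
(u^x)''=x(x-1)\,u^{x-2}-\frac{x^2}{4}\,u^x.
\]
Since $u^x=\sum_{j}F_j(x)\,t^{x+2j}$, comparing coefficients of $t^{x+2h-2}$ gives
\begin{equation}\label{eq:rec}
x^2F_{h-1}(x)=4x(x-1)\,F_h(x-2)-4(x+2h)(x+2h-1)\,F_h(x).
\end{equation}
This holds for infinitely many $x$, so it is an identity of polynomials.
If $DF_h\in\ZZ[x]$, it shows that $x^2DF_{h-1}(x)$ has integer coefficients, and then so does $DF_{h-1}(x)$.
\end{proof}

\begin{lemma}\label{lem:dominant}
Let $p=2s+1$ be an odd prime and let $q\ge1$. Then $\nu_p(b_{qs,q})=-q$.
\end{lemma}

\begin{proof}
The tuple $(s,\dots,s)$ contributes $(4^s\,p!)^{-q}$ to $b_{qs,q}$, and this has valuation $-q$.
Legendre's bound $\nu_p(N!)\le (N-1)/(p-1)$ gives $\nu_p(c_k)\le k/s$ for all $k\ge 1$.
The inequality is strict for $k<s$, because then $p\nmid c_k$.
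Every other tuple $(k_1,\dots,k_q)$ with sum $qs$ has an entry smaller than $s$, so
\[
\nu_p(c_{k_1}\cdots c_{k_q})<\frac{k_1+\dots+k_q}{s}=q.
\]
Thus one term of the sum has valuation $-q$, and all the others have larger valuation.
\end{proof}

\subsection{The Faber--Pandharipande formula}\label{sec:FP}

The polynomials $F_h$ are tied to Hodge integrals by \cite[Theorem~2]{FP}.

\begin{theorem}[Faber--Pandharipande]\label{thm:FP}
In $\QQ[x][[t]]$, we have
\[
1+\sum_{h\ge1}t^{2h}\sum_{i=0}^h x^i\int_{\M_{h,1}}\psi_1^{2h-2+i}\lambda_{h-i}=S(t)^{-x-1}.
\]
\end{theorem}

\begin{proposition}\label{prop:integral}
For $1\le m\le h\le g$, the number $\D_g\,b_{h,m}/m!$ is an integer.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:FP}, the coefficients of $F_g(-x-1)$ are Hodge integrals of genus $g$, so $\D_gF_g(-x-1)\in\ZZ[x]$.
Substituting $-x-1$ for $x$ gives $\D_gF_g\in\ZZ[x]$, and repeated use of Lemma~\ref{lem:descent} gives $\D_gF_h\in\ZZ[x]$.
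The polynomials $m!\binom{x}{m}=x(x-1)\cdots(x-m+1)$, $m\ge 0$, are monic, one of each degree, so they form a $\ZZ$-basis of $\ZZ[x]$.
By \eqref{eq:binomial}, the numbers $(-1)^h\D_g\,b_{h,m}/m!$ are coordinates of $\D_gF_h$ in this basis.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{corollary}\label{cor:lower}
The number $T_{2g}$ divides $\D_g$.
\end{corollary}

\begin{proof}
For the prime $2$, take $m=h=g$ in Proposition~\ref{prop:integral}.
Since $b_{g,g}=c_1^{-g}=24^{-g}$, we find that $24^g g!$ divides $\D_g$.
By \eqref{eq:T2}, this gives $\nu_2(\D_g)\ge\nu_2(T_{2g})$.

For an odd prime $p=2s+1$, let $q=\lfloor g/s\rfloor$ as in \eqref{eq:Tp}.
If $q=0$, then $p\nmid T_{2g}$.
Otherwise, take $m=q$ and $h=qs\le g$ in Proposition~\ref{prop:integral}.
By Lemma~\ref{lem:dominant},
\[
\nu_p(\D_g)\ge\nu_p(q!)-\nu_p(b_{qs,q})=\nu_p(q!)+q=\nu_p(T_{2g}).\qedhere
\]
\end{proof}

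Corollaries~\ref{cor:upper} and~\ref{cor:lower} together prove Theorem~\ref{thm:main}.

\end{document}
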